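\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\uTr}{\underline{\Tr}\,}
\newcommand{\uEx}{\underline{\Ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{\textbf{Hartree-Fock ground states of graphene\\ and of bipartite lattices at all couplings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
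\maketitle

\begin{abstract}
We study the unrestricted Hartree-Fock model of a half-filled bipartite lattice, with a positive definite interaction of arbitrary range and strength, such as the Coulomb interaction. We prove that this non-convex problem reduces to a strictly convex one. The ground state is unique up to a spin rotation. It is either paramagnetic or a collinear antiferromagnet, and it has no spontaneous bond order or currents. In the Dirac model of graphene we find the ground states for every Fermi velocity $v$. There is a threshold $v_c\in(0.7,0.98)$: below it a gap opens, and above it the charge of a slowly varying defect is not renormalised.
\end{abstract}

\section{Introduction}

The conduction electrons of graphene, of conjugated molecules and of many other materials are described by a Hamiltonian of the form
\begin{equation}\label{ham}
\mathbb{H}=\sum_{i,j\in\La}\ \sum_{\sigma=\uparrow,\downarrow}t_{ij}\,a^*_{i\sigma}a_{j\sigma}+\frac12\sum_{i,j\in\La}w_{ij}(n_i-1)(n_j-1).
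\end{equation}
Here $\La=A\sqcup B$ is a finite bipartite graph, the hopping matrix $t$ connects $A$ to $B$, and $n_i$ is the number of electrons at the site $i$. The choice $w_{ij}=U\delta_{ij}$ gives the Hubbard model. Adding a repulsion $V$ between neighbours gives the extended Hubbard model, and a Coulomb tail gives the Pariser-Parr-Pople model.

The Hartree-Fock approximation restricts $\mathbb{H}$ to quasi-free states. Because of the exchange term the resulting functional is not convex, and the basic problem is to know which symmetries its minimizers break. When $w$ is not on-site, the exchange term also acts on the bonds, and there are many candidates besides antiferromagnetism. For the honeycomb lattice they include Kekul\'e patterns \cite{WF}, states with circulating currents \cite{RQHZ} and an excitonic gap \cite{Kh,SSG}. Such phases are usually compared numerically or within an ansatz.

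In \cite{BLS}, Bach, Lieb and Solovej determined the minimizers of the half-filled Hubbard model. Their method uses in an essential way that the interaction is on-site, so that the mean field is a multiplication operator.

In \cite{HLS}, Hainzl, Lewin and Sparber considered the continuum Dirac model of graphene with Coulomb interaction, whose only parameter is the Fermi velocity $v$. They proved that the free Dirac sea is the ground state when $v$ exceeds a threshold, and they obtained the bound $2.056$ for this threshold. The physical values are $v\simeq1.1$ on a silica substrate and $v\simeq 0.45$ for a suspended sheet. To our knowledge neither value was covered by a proof, and the ground state below the threshold was unknown.

In this paper we solve both problems. For \eqref{ham} we find all Hartree-Fock ground states on every connected bipartite graph, assuming only that the matrix $w$ is positive definite (Theorem \ref{main}). On hypercubic and honeycomb lattices we also treat positive temperatures and a class of indefinite $w$. This determines the equilibrium states of the half-filled extended Hubbard model on both sides of the boundary between spin and charge order (Theorem \ref{periodic}). For the model of \cite{HLS} we find the ground states for every $v>0$, among states of arbitrary period, and we show that the threshold separates the two physical values (Theorem \ref{graphene}). In the gapless phase we prove that there is no charge renormalisation (Theorem \ref{charge}). In \cite{HLS} this question was studied at the level of linear response.

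The method has features in common with Sok's work on the Dirac vacuum \cite{Sok}. There, the part $F_{1,0}$ of the Cauchy expansion that is linear in the exchange potential $R$ is summed to all orders. Two properties of this ladder operator are used. First, it is built from the map
\begin{equation}\label{ladder}
\mathbf{F}(Z)=\int_0^\infty e^{-sE}R(Z)\,e^{-sE}\,ds,
\end{equation}
with $E$ the one-particle energy, and this map preserves positivity. Second, it respects the splitting of the Dirac algebra into even and odd parts, so that Furry's cancellation of densities survives the summation. In \cite{Sok} the series converges because the coupling is small. Our observation is that positivity can replace smallness. For a suitable $E$, the order parameter is a positive fixed point of \eqref{ladder}, so $\mathbf{F}$ has norm one whatever the coupling. The grading, which is here the sublattice grading, then disposes of the direct term.

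Several other ingredients are classical. Lemma \ref{key} is a form of the Wigner-Yanase concavity theorem \cite{WY}. Replacing an order parameter by its absolute value is a one-body version of Lieb's spin reflection positivity \cite{Lieb}, which Miyao used for long-range many-body problems \cite{Mi}. A Perron-Frobenius argument gives translation invariance in BCS theory \cite{HS,DGHL}. The convexity of the entropy in $S^2$ is used in \cite{BLS,FHSS}, and the bound of the exchange term by the kinetic energy goes back to \cite{BBHS}.

All our statements concern the Hartree-Fock model at half filling, not the many-body problem. At positive temperature we do not treat general graphs.

The next section defines the models and states the results. In Section \ref{des} we describe the minimizers of the functional without direct term. Section \ref{lad} studies the ladder operator. Theorems \ref{main} and \ref{periodic} are proved in Section \ref{pf12}, and Theorems \ref{graphene} and \ref{charge} in Section \ref{pf34}. The bounds on the critical velocity are in Appendix \ref{app}.

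\begin{remark}[Conventions]
For a Hermitian matrix we write $Z=Z_+-Z_-$ and $|Z|=Z_++Z_-$. The notation $Z>0$ means positive definite. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_1$ for the trace norm, and $\tr$ for the trace over internal indices.
\end{remark}

\section{Description of the model and main results}

\paragraph{Hartree-Fock energy}
Let $\eps$ be the diagonal matrix equal to $1$ on $A$ and to $-1$ on $B$. A matrix on $\C^\La\otimes\C^N$ is \emph{even} if it commutes with $\eps$ and \emph{odd} if it anticommutes with $\eps$. Electrons correspond to $N=2$, and we also use $N=1$.

We assume that $t$ is Hermitian and odd, and that the graph $\{t_{ij}\ne0\}$ is connected. The entries of $t$ may be complex, so magnetic fields are allowed. The matrix $w$ is real and symmetric, and
\[
\la:=\text{the lowest eigenvalue of }w .
\]
We have $\la>0$ if $w_{ij}$ is the Coulomb energy between identical charge clouds centred at $i$ and $j$. The same holds for the Ohno potential $(U^{-2}+|x_i-x_j|^2)^{-1/2}$.

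We write the one-body density matrix as $\gamma=(1-S)/2$, where $S=S^*$ and $\|S\|\le1$. With $S_{ij}$ the $N\times N$ blocks of $S$, we set
\[
R(S)_{ij}:=w_{ij}S_{ij},\qquad \Ex(S):=\Tr S R(S),\qquad \rho_i:=-\tfrac12\tr S_{ii}.
\]
By Wick's rule, the free energy at temperature $T\ge0$ is, up to the constant $\frac14\Tr w$,
\begin{align}
\cF_T(S)&:=\cG_T(S)+\frac12\sum_{i,j}w_{ij}\rho_i\rho_j,\label{F}\\
\cG_T(S)&:=-\frac12\Tr tS-\frac18\Ex(S)+T\Tr\phi(S^2).\label{G}
\end{align}
The last term is $-T$ times the entropy. The function
\[
\phi(x)=-\log2+\sum_{n\ge1}\frac{x^n}{2n(2n-1)}
\]
is strictly convex on $[0,1]$. We minimize $\cF_T$ over all $S$ with $N=2$, without any constraint on the particle number or on the spin. If all $w_{ij}\ge0$, then pairing can only increase the energy and decrease the entropy, so it does not lower the minimum.

\paragraph{The reduced functional}
The following lemma is proved in Section \ref{lad} by means of \eqref{ladder}.

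\begin{lem}\label{key}
Let $R$ be a linear map on Hermitian matrices that preserves positivity and is symmetric for the trace scalar product. Let $\Ex(Z)=\Tr ZR(Z)$. If $Z_1,\dots,Z_n$ are Hermitian, $C\ge0$ and $\sum_kZ_k^2\le C^2$, then $\sum_k\Ex(Z_k)\le\Ex(C)$.
\end{lem}

Consider the convex set of pairs $(Y,M)$ of Hermitian matrices with $Y$ odd, $M$ even and $Y^2\le M\le1$. On this set we define
\[
\cJ_T(Y,M):=-\frac12\Tr tY-\frac18\Ex(Y)-\frac18\Ex\big(\sqrt{M-Y^2}\,\big)+T\Tr\phi(M).
\]
At $T=0$ we always take $M=1$, and we write $\cJ(Y):=\cJ_0(Y,1)$.

\begin{pro}[Convexity]\label{convex}
Let $\la>0$. If $(\bar Y,\bar M)$ is the midpoint of $(Y_0,M_0)$ and $(Y_1,M_1)$, then
\begin{equation}\label{strong}
\tfrac12\cJ_T(Y_0,M_0)+\tfrac12\cJ_T(Y_1,M_1)-\cJ_T(\bar Y,\bar M)\ge\frac{\la}{32N|\La|}\|Y_1-Y_0\|_1^2 .
\end{equation}
If $T>0$ and $M_0\neq M_1$, the inequality is strict.
\end{pro}

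Hence for $\la>0$ the reduced functional has a unique minimizer. For $N=1$ we denote it by $(y,\mu)$, with $\mu=1$ at $T=0$, and we set
\[
c:=\sqrt{\mu-y^2}.
\]

A \emph{symmetry} is a map $\mathcal U$ on $\C^\La$ such that $\mathcal Ut\,\mathcal U^{-1}=t$, composed of a permutation of the sites that preserves $w$, of multiplication by phases, and possibly of complex conjugation.

We call the system \emph{periodic} in the following two cases. Either $\La$ is a torus of $\mathbb Z^d$ with even sides, or it is a periodic honeycomb lattice. In both cases $t$ is real, and $t$ and $w$ are invariant under translations. For the honeycomb lattice they are also invariant under an inversion that exchanges $A$ and $B$.

\paragraph{The Dirac model of graphene}
As in \cite{HLS} we take the unit of charge and the ultraviolet cut-off equal to one. Let $\mathfrak B$ be the unit disc, and let $\mathfrak H$ be the space of functions in $L^2(\mathbb R^2,\C^2)$ whose Fourier transform is supported in $\mathfrak B$. The kinetic operator is $D^0=v\,\sigma\cdot p=v(\sigma_1p_1+\sigma_2p_2)$, and we write $\omega_p=p/|p|$.

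A \emph{periodic state} is a self-adjoint $S$ on $\mathfrak H$, with $\|S\|\le1$, that commutes with the translations of some lattice. If $\Omega$ is a cell of this lattice, the energy per unit area is
\begin{equation}\label{Eper}
\cE(S):=-\frac12\uTr D^0S-\frac18\uEx(S)+\frac12\underline D(\rho,\rho),\qquad
\uEx(S):=\frac1{|\Omega|}\iint_{\mathbb R^2\times\Omega}\frac{|S(x,x')|^2}{|x-x'|}\,dx\,dx'.
\end{equation}
Here $\uTr$ is the trace per unit area and $\underline D(\rho,\rho)\in[0,\infty]$ is the Coulomb energy per unit area of $\rho(x)=-\frac12\tr S(x,x)$. The mean-field operator of a translation-invariant state $s=s(p)$ with $\rho=0$ is
\[
\cD=D^0+\cR s,\qquad\text{where}\qquad(\cR f)(p):=\frac1{4\pi}\int_{\mathfrak B}\frac{f(q)}{|p-q|}\,dq .
\]
The operator $\cR$ is compact on $L^2(\mathfrak B)$. It is the compression of $1/(2|x|)$ to momenta in $\mathfrak B$. For the free sea $s=\sigma\cdot\omega_p$ one finds $\cD=E_v(p)\,\sigma\cdot\omega_p$, where by \eqref{g} below
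\begin{equation}\label{Ev}
E_v(p)=|p|\big(v+g(|p|)\big),\qquad g(r)\ge\tfrac14\log(1/r).
\end{equation}
The critical velocity is
\[
v_c:=\inf\{v\ge0:\ \cR\le E_v\ \text{ on }L^2(\mathfrak B)\}.
\]

Local perturbations of a ground state $s$ are described by the Bogoliubov-Dirac-Fock energy. Let $P_\pm=(1\pm s)/2$ and let $Q$ be trace-class with $-P_-\le Q\le P_+$. In the presence of an external density $\nu$ this energy is
\[
\cE^\nu_{\rm BDF}(Q):=\Tr\cD Q-D(\nu,\rho_Q)+\frac12D(\rho_Q,\rho_Q)-\frac12\iint\frac{|Q(x,x')|^2}{|x-x'|}\,dx\,dx',
\]
where $D(f,f')=\iint f(x)f'(x')|x-x'|^{-1}dx\,dx'$.

\paragraph{Main Theorems}

\begin{theo}[Ground states on a bipartite graph]\label{main}
Let $T=0$ and $\la>0$.
\begin{enumerate}
\item Either $c=0$ or $c>0$. The minimizers of $\cF_0$ are exactly the matrices
\begin{equation}\label{neel}
S=y\otimes1+\eps c\otimes(\mathbf n\cdot\boldsymbol\sigma),\qquad\mathbf n\in\mathbb S^2 .
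\end{equation}
They have one electron per site. The mean spin at the site $i$ is $-\frac12\eps_ic_{ii}\mathbf n$, and the mean total spin has length $\frac12\big||A|-|B|\big|$.
\item We have $c>0$ if $|A|\ne|B|$ or if $\la|\La|>4\|t\|_1$.
\item The matrices $y$ and $c$ are invariant under every symmetry.
\item Let $S$ be any state and $Y$ its odd part. Let $y'$ be the minimizer of $\cJ$ for another hopping matrix $t'$. Then
\[
\cF_0(S)-\min\cF_0\ge\frac{\la}{32|\La|}\|Y-y\otimes1\|_1^2,\qquad
\frac{\|y-y'\|_1}{|\La|}\le\frac4\la\,\|t-t'\| .
\]
\end{enumerate}
\end{theo}

\begin{remark}
The amplitudes on the bonds between $A$ and $B$ are the entries of $y$. By part 3 there is no spontaneous dimerisation or Kekul\'e pattern, and there are no currents when $t$ is real. The bounds of part 4, per site, do not depend on the volume. They exclude these orders for approximate minimizers in the thermodynamic limit as well. They also bound the response to a distortion of the hopping, so the Peierls susceptibility is finite.
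\end{remark}

\begin{theo}[Periodic systems at all temperatures]\label{periodic}
Let the system be periodic and $T\ge0$.
\begin{enumerate}
\item If $\la>0$, then $c=0$ or $c>0$, and the minimizers of $\cF_T$ are exactly the states \eqref{neel}.
\item If $\la<0$ and $(\eps_i)_{i\in\La}$ is an eigenvector of $w$ for $\la$, let $y$ and $c$ be the matrices associated with the interaction $w-2\la$. Then the minimizers of $\cF_T$ are exactly $S=(y\pm\eps c)\otimes1$.
\end{enumerate}
In both cases $y$ and $c$ are translation-invariant.
\end{theo}

\begin{remark}
For the extended Hubbard model with $V\ge0$ and coordination number $z$, we have $\la=U-zV$, with eigenvector $(\eps_i)$. So the only possible order is a spin density wave if $U>zV$, and a charge density wave if $U<zV$. No other Hartree-Fock phase occurs in any open region of the parameters.
\end{remark}

\begin{theo}[Graphene at every Fermi velocity]\label{graphene}
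We have $0.7<v_c<0.98$. Moreover the following holds.
\begin{enumerate}
\item If $v\ge v_c$, the free sea $s=\sigma\cdot\omega_p$ is the only minimizer of $\cE$ among all periodic states.
\item If $0<v<v_c$, there are exactly two minimizers among all periodic states,
\[
s=y(|p|)\,\sigma\cdot\omega_p\pm c(|p|)\,\sigma_3,\qquad y,c>0,\quad y^2+c^2=1 .
\]
Their mean-field operator has a spectral gap: $\inf_p|\cD(p)|>0$.
\item For every $v>0$ the minimizers are stable under all local perturbations:
\[
\cE^0_{\rm BDF}(Q)\ge\tfrac12D(\rho_Q,\rho_Q).
\]
\end{enumerate}
\end{theo}

In this model graphene on silica is thus a semimetal, and suspended graphene is an excitonic insulator.

\begin{theo}[No charge renormalisation]\label{charge}
Let $v>v_c$, let $\nu$ be a real Schwartz function, and set $\nu_\ell(x)=\ell^{-2}\nu(x/\ell)$. There exists $K=K(v,\nu)$ such that, for all large $\ell$ and all $Q$,
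\[
\cE^{\nu_\ell}_{\rm BDF}(Q)\ge\frac12D(\rho_Q,\rho_Q)-\frac{K}{\ell\log\ell}.
\]
\end{theo}

The infimum of the energy is at most zero, and $D(\nu_\ell,\nu_\ell)=D(\nu,\nu)/\ell$. So the density induced in a ground state is negligible compared with $\nu_\ell$ in the Coulomb norm, whatever the total charge of $\nu$. In the language of \cite{Sok}, the renormalisation constant is $Z_3=1$.

\section{Description of minimizers}\label{des}

In this section $\la>0$, and we assume Lemma \ref{key} and Proposition \ref{convex}.

\subsection{Reduction to the odd part}

We can write $w_{ij}=\la\delta_{ij}+\sum_kf_k(i)f_k(j)$ with real $f_k$. Then
\[
R(Z)=\la\operatorname{diag}Z+\sum_kf_kZf_k,
\]
where $\operatorname{diag}Z$ keeps the blocks $Z_{ii}$. Hence $R$ satisfies the assumptions of Lemma \ref{key}, and
\begin{equation}\label{diag}
R(Z)\ge\la\operatorname{diag}Z\qquad\text{for }Z\ge0 .
\end{equation}
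It follows that for every Hermitian $Z$
\begin{equation}\label{abs}
\Ex(|Z|)-\Ex(Z)=4\Tr Z_+R(Z_-)\ge4\la\sum_i\tr\,(Z_+)_{ii}(Z_-)_{ii}\ge0 .
\end{equation}
If $Z$ is odd, then $Z_{ii}=0$, so that $(Z_\pm)_{ii}=\frac12|Z|_{ii}$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{odd}
\Ex(|Z|)-\Ex(Z)\ge\la\sum_i\tr\big(|Z|_{ii}\big)^2\ge\frac{\la}{N|\La|}\|Z\|_1^2\qquad\text{for odd }Z .
\end{equation}

Let $S=Y+Z$, with $Y$ odd and $Z$ even. The map $R$ preserves the grading and odd matrices have zero trace. Therefore $\Tr tS=\Tr tY$ and $\Ex(S)=\Ex(Y)+\Ex(Z)$. The even part of $S^2$ is
\[
M:=\tfrac12(S^2+\eps S^2\eps)=Y^2+Z^2\le1 .
\]
By strict convexity $\Tr\phi(S^2)\ge\Tr\phi(M)$, with equality only if $S^2$ is even. Together with \eqref{abs} this gives
\begin{equation}\label{red}
\cG_T(S)\ge\cJ_T(Y,M)\quad\text{if }T>0,\qquad \cG_0(S)\ge\cJ(Y).
\end{equation}
In the second inequality we also used $\Ex(|Z|)\le\Ex(\sqrt{1-Y^2})$, from Lemma \ref{key}.

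\subsection{Symmetries}\label{sym}

The reduced functional is invariant under conjugation by $U(N)$. By uniqueness, its minimizer for general $N$ is $(y\otimes1,\mu\otimes1)$.

A symmetry maps $\eps$ to $\pm\eps$, because the graph is connected, and its action commutes with $R$. So it preserves the reduced functional. By uniqueness again, it fixes $y$, $\mu$ and $c$.

In a periodic system the symmetries act transitively on $\La$. Moreover, an invariant even Hermitian matrix commutes with every translation-invariant matrix. On $\mathbb Z^d$ both are Fourier multipliers. On the honeycomb lattice, an invariant even matrix is a diagonal $2\times2$ Bloch multiplier. Its two entries are equal, since inversion composed with complex conjugation exchanges them and fixes the quasi-momentum.

We conclude that $[y,c]=0$ in a periodic system. At $T=0$ this holds on any graph, since $c=\sqrt{1-y^2}$.

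\subsection{The minimizers of $\cG_T$}

\begin{lem}\label{class}
Assume that $T=0$ or that the system is periodic. Then $c=0$ or $c>0$. The minimizers of $\cG_T$ are exactly the matrices
\[
S_\Sigma=y\otimes1+\eps c\otimes\Sigma,
\]
where $\Sigma$ is a Hermitian $N\times N$ matrix with $\Sigma^2=1$.
\end{lem}

\begin{proof}
\emph{1. The $S_\Sigma$ are minimizers.} Since $[y,c]=0$, we have $S_\Sigma^2=\mu\otimes1$. Also $\Ex(\eps c\otimes\Sigma)=\Ex(c\otimes1)$. Hence $\cG_T(S_\Sigma)$ equals the minimum of the reduced functional, and \eqref{red} shows that $S_\Sigma$ is a minimizer.

In particular $s=y+\eps c$ is a minimizer for $N=1$. Any such minimizer is stationary under unitary conjugations, so it satisfies
\begin{equation}\label{EL}
[d,s]=0,\qquad d:=t+\tfrac12R(s).
\end{equation}

\emph{2. No splitting.} We claim that there is no partition $\La=\La_1\sqcup\La_2$ into non-empty sets such that $y$ and $c$ are block-diagonal and the block $c_2$ is invertible. If there were one, both
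\[
s^\pm=(y_1+\eps c_1)\oplus(y_2\pm\eps c_2)
\]
would be minimizers, as in step 1. The matrices $R(s^\pm)$ are block-diagonal, so the off-diagonal block of \eqref{EL} reads
\[
t_{12}(y_2\pm\eps c_2)=(y_1+\eps c_1)\,t_{12}.
\]
Subtracting the two equations gives $t_{12}\,\eps c_2=0$, hence $t_{12}=0$. This contradicts connectedness.

\emph{3. The alternative at $T=0$.} The matrix $c$ commutes with $s$ and with $\eps$. So $\ker c$ is spanned by vectors $u$ with $su=\pm u$. On $\ker c$ we have $s=y$, hence $s\eps u=\mp\eps u$. By \eqref{EL}, $\langle\eps u,du\rangle=0$. Since $\eps d+d\eps=R(c)$, we get from \eqref{diag}
\[
0=\langle u,R(c)u\rangle\ge\la\sum_ic_{ii}|u_i|^2 .
\]
So $\ker c=\C^{\La_1}$, where $\La_1=\{i:c_{ii}=0\}$; the reverse inclusion holds because $c\ge0$. This subspace is invariant under $y$, and $c$ is invertible on its orthogonal complement. By step 2, $\La_1$ is empty or equal to $\La$.

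\emph{4. The alternative at $T>0$.} Differentiating along segments issued from $s$, and using that the entropy term is convex, we see that $s$ minimizes $s'\mapsto-\frac12\Tr ds'+T\Tr\phi(s'^2)$. Thus $s=\tanh(d/2T)$.

Write $d=\tau+\eps m$, with $\tau=t+\frac12R(y)$ and $m=\frac12R(c)$. These matrices commute by Section \ref{sym}. So $d^2=\tau^2+m^2$ is even and commutes with $m$. The even part of the equation for $s$ is then
\[
c=m\,\frac{\tanh(|d|/2T)}{|d|}.
\]
If $c\ne0$, then all $c_{ii}>0$ by transitivity. So $m>0$ by \eqref{diag}, and $c>0$.

\emph{5. The case of equality.} Let $S=Y+Z$ be a minimizer and $C:=c\otimes1$. Equality holds in \eqref{red}, so $Y=y\otimes1$ and $\Ex(Z)=\Ex(|Z|)$. Moreover $|Z|^2\le C^2$, hence $|Z|\le C$. If $c=0$ we are done, so assume $c>0$.

We first show that $|Z|=C$ and $YZ+ZY=0$. For $T>0$ we have $Y^2+Z^2=\mu\otimes1$ by uniqueness, and $S^2$ is even, which gives both claims. For $T=0$, equality in \eqref{red} gives
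\[
0=\Ex(C)-\Ex(|Z|)=\Tr\,(C-|Z|)\,R(C+|Z|).
\]
Here $R(C+|Z|)>0$ by \eqref{diag}, so $|Z|=C$. Then $1-S^2=-(YZ+ZY)$ is non-negative and odd, hence zero.

By \eqref{abs}, the non-negative matrices $(Z_+)_{ii}$ and $(Z_-)_{ii}$ have product zero. Their sum is $c_{ii}$ times the identity. So $(Z_\pm)_{ii}=c_{ii}\Pi_i^\pm$, with complementary orthogonal projections $\Pi_i^\pm$. Set $\Pi^\pm=\bigoplus_i\Pi_i^\pm$. The non-negative matrix $\Pi^\mp Z_\pm\Pi^\mp$ has zero trace, so $Z_\pm=\Pi^\pm Z_\pm\Pi^\pm$. Therefore
\[
Z=\eps\,\boldsymbol\Sigma\,C,\qquad[\boldsymbol\Sigma,C]=0,\qquad\text{where }\ \boldsymbol\Sigma=\bigoplus_i\Sigma_i,\quad\Sigma_i=\eps_i(\Pi_i^+-\Pi_i^-).
\]
Since $[Y,C]=0$ and $C>0$, the relation $YZ+ZY=0$ becomes $[\boldsymbol\Sigma,Y]=0$. Thus $y_{ij}=c_{ij}=0$ whenever $\Sigma_i\ne\Sigma_j$. By step 2, applied to a level set of $i\mapsto\Sigma_i$, this function is constant.
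\end{proof}

\section{The ladder operator}\label{lad}

\subsection{Proof of Lemma \ref{key}}

We replace $C$ by $(C^2+\eta)^{1/2}$ and $R$ by $R+\eta\,\mathrm{Id}$, and let $\eta\to0$ at the end. So we may assume $C>0$ and $R(C)>0$. Define
\[
E:=\int_0^\infty e^{-sC}R(C)\,e^{-sC}\,ds>0,\qquad\text{so that}\qquad EC+CE=R(C).
\]
Let $\mathbf F$ be the operator \eqref{ladder} with this $E$. Then $\mathbf F(Z)$ is the unique solution $X$ of $EX+XE=R(Z)$. In particular
\[
\mathbf F(C)=C .
\]
Since $\mathbf F$ preserves positivity, $-C\le Z\le C$ implies $-C\le\mathbf F^n(Z)\le C$ for all $n$. So the real eigenvalues of $\mathbf F$ lie in $[-1,1]$.

On Hermitian matrices consider the scalar product $\langle Z,Z'\rangle_E=\Tr Z(EZ'+Z'E)$. We have $\langle Z,\mathbf F(Z')\rangle_E=\Tr ZR(Z')$. Hence $\mathbf F$ is self-adjoint for this product and has norm one. This means that
\[
\Ex(Z)\le2\Tr EZ^2\qquad\text{for all Hermitian }Z .
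\]
Summing over $k$, we obtain $\sum_k\Ex(Z_k)\le2\Tr EC^2=\Ex(C)$.\hfill$\Box$

\subsection{Proof of Proposition \ref{convex}}

Let $\delta=(Y_1-Y_0)/2$, $C_k=(M_k-Y_k^2)^{1/2}$ and $\bar C=(\bar M-\bar Y^2)^{1/2}$. Then
\[
\bar C^2=\tfrac12C_0^2+\tfrac12C_1^2+|\delta|^2,\qquad
\tfrac12\Ex(Y_0)+\tfrac12\Ex(Y_1)=\Ex(\bar Y)+\Ex(\delta).
\]
Lemma \ref{key}, applied to $C_0/\sqrt2$, $C_1/\sqrt2$ and $|\delta|$, gives
\[
\Ex(\bar C)\ge\tfrac12\Ex(C_0)+\tfrac12\Ex(C_1)+\Ex(|\delta|).
\]
So the left side of \eqref{strong} is at least
\[
\tfrac18\big(\Ex(|\delta|)-\Ex(\delta)\big)+T\Tr\big(\tfrac12\phi(M_0)+\tfrac12\phi(M_1)-\phi(\bar M)\big).
\]
We conclude by \eqref{odd}, since $\delta$ is odd, and by the strict convexity of $\phi$.\hfill$\Box$

\begin{remark}[General form factors]
Convexity, without strictness, holds whenever $R(Z)=\sum_kf_kZf_k$ with even Hermitian $f_k$, which need not commute. Consider then, with spin, the Hamiltonian $\mathrm d\Gamma(t)+\frac12\sum_k(\mathrm d\Gamma(f_k)-\Tr f_k)^2$ on any finite-dimensional graded space. By \eqref{red} and step 1 of Lemma \ref{class}, the state \eqref{neel} is a Hartree-Fock ground state for every minimizer $y$ of $\cJ$. By averaging, $y$ can be chosen invariant under the symmetries.
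\end{remark}

\subsection{The scalar version}

\begin{lem}\label{scalar}
Let $E\ge0$ be a bounded radial function on $\mathfrak B$.
\begin{enumerate}
\item If $\cR u\le Eu$ for some function $u>0$, then $\cR\le E$ on $L^2(\mathfrak B)$.
\item If $\cR\le E$, then $\ker(E-\cR)$ is trivial or spanned by a positive radial function.
\end{enumerate}
\end{lem}

\begin{proof}
For the first part, integrate the inequality
\[
2|f(p)f(q)|\le|f(p)|^2\frac{u(q)}{u(p)}+|f(q)|^2\frac{u(p)}{u(q)}
\]
against the kernel of $\cR$. For the second, let $f\ne0$ be a real element of the kernel. Then $0\le\langle|f|,(E-\cR)|f|\rangle=-4\langle f_+,\cR f_-\rangle$, so $f$ has one sign. The equation $Ef=\cR f$ shows that $f\neq0$ almost everywhere. Two such functions cannot be orthogonal. So the kernel is one-dimensional, and its positive element is radial.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{periodic}}\label{pf12}

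\subsection{Proof of Theorem \ref{main}}

The direct term in \eqref{F} is non-negative and vanishes only if $\rho=0$. Since $y$ is odd, the density of $S_\Sigma$ is $\rho_i=-\frac12\eps_ic_{ii}\tr\Sigma$. So $\min\cF_0=\min\cG_0$, and the minimizers of $\cF_0$ are the $S_\Sigma$ with zero density. When $c>0$ this means $\Sigma=\mathbf n\cdot\boldsymbol\sigma$, which proves \eqref{neel}.

The spin at $i$ is $\frac12\tr\boldsymbol\sigma\gamma_{ii}=-\frac12\eps_ic_{ii}\mathbf n$. For $n\ge1$, cyclicity and $\eps y=-y\eps$ give $\Tr\eps y^{2n}=0$. Hence $\Tr\eps c=\Tr\eps=|A|-|B|$. This gives the total spin, and shows that $c\neq0$ if $|A|\ne|B|$.

If $c=0$, then $|y|=1$. By \eqref{odd} with $N=1$,
\[
0\ge\cJ(y)-\cJ(0)=-\tfrac12\Tr ty+\tfrac18\big(\Ex(|y|)-\Ex(y)\big)\ge-\tfrac12\|t\|_1+\tfrac18\la|\La| .
\]
This completes part 2. Part 3 was proved in Section \ref{sym}.

For part 4, apply \eqref{strong} with one endpoint at the minimizer. The value at the midpoint is at least the minimum, so
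\[
\cJ(Y)-\cJ(y\otimes1)\ge\frac\la{16N|\La|}\|Y-y\otimes1\|_1^2 .
\]
With $N=2$ and \eqref{red}, this is the first bound. With $N=1$, we write this inequality for $t$ at $Y=y'$ and for $t'$ at $Y=y$, and add. This gives
\[
\frac\la{8|\La|}\|y-y'\|_1^2\le\tfrac12\Tr\,(t-t')(y-y')\le\tfrac12\|t-t'\|\,\|y-y'\|_1,
\]
which is the second bound.\hfill$\Box$

\subsection{Proof of Theorem \ref{periodic}}

Part 1 follows from Lemma \ref{class} exactly as above.

For part 2, write $S_{ii}=-\rho_i+\mathbf m_i\cdot\boldsymbol\sigma$, so that $\tr S_{ii}^2=2\rho_i^2+2|\mathbf m_i|^2$. Let $\widetilde\cG_T$ be the functional \eqref{G} for the interaction $w-2\la$, whose lowest eigenvalue is $|\la|>0$. Then
\[
\cF_T(S)=\widetilde\cG_T(S)+\frac12\sum_{i,j}(w-\la)_{ij}\,\rho_i\rho_j+\frac{|\la|}2\sum_i|\mathbf m_i|^2 .
\]
The last two terms are non-negative. Consider a minimizer $S_\Sigma$ of $\widetilde\cG_T$. By transitivity $c_{ii}$ is constant, so $\rho$ is a multiple of $(\eps_i)$ and the second term vanishes. If $c>0$, the third term vanishes if and only if $\Sigma=\pm1$. If $c=0$, it vanishes and $S_\Sigma=y\otimes1$.\hfill$\Box$

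\section{Proofs of Theorems \ref{graphene} and \ref{charge}}\label{pf34}

\subsection{Proof of Theorem \ref{graphene}}

The bounds on $v_c$ are proved in Appendix \ref{app}. Since $E_v$ is increasing and continuous in $v$, we have $\cR\le E_v$ if and only if $v\ge v_c$.

\paragraph{A candidate}
Consider the states $s=y\,\sigma\cdot\omega_p+c\,\sigma_3$, where $y,c\ge0$ are radial and $y^2+c^2\le1$. Their density vanishes, and $\cE(s)=-\Phi(y,c)/8\pi^2$ with
\[
\Phi(y,c)=2v\int_{\mathfrak B}|p|\,y+\langle y\omega,\cR(y\omega)\rangle+\langle c,\cR c\rangle .
\]
The admissible set is convex and weakly compact, and $\cR$ is compact. So $\Phi$ has a maximizer $(y,c)$. Define radial functions $\tau$, $m$ and $E$ by
\[
\tau\,\omega_p=vp+\cR(y\omega),\qquad m=\cR c,\qquad E=\sqrt{\tau^2+m^2}.
\]
By \eqref{angular} we have $\tau\ge v|p|$. The pair $(y,c)$ maximizes the linearised functional $\int(\tau y+mc)$, so $(y,c)=(\tau,m)/E$. In other words
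\[
\cD=E\,s,\qquad s^2=1,\qquad y>0\ \text{ for }p\ne0 .
\]

\paragraph{The inequality $\cR\le E$}
Suppose that $c\not\equiv0$. Then $m\ge\frac1{8\pi}\int c>0$, so $c>0$ and $\inf E>0$. Moreover $\cR c=Ec$, and Lemma \ref{scalar} gives $\cR\le E$.

Suppose that $c\equiv0$. Then $y=1$ and $E=E_v$. For bounded radial $u\ge0$ and small $\eta>0$,
\[
0\ge\Phi\big(\sqrt{1-\eta^2u^2},\eta u\big)-\Phi(1,0)=\eta^2\langle u,(\cR-E_v)u\rangle+\mathcal O(\eta^4).
\]
For general $u$, let $u^\sharp$ be its quadratic mean over circles. Young's inequality on the circle gives $\langle u,\cR u\rangle\le\langle u^\sharp,\cR u^\sharp\rangle$. So $\cR\le E$ in this case too, and $v\ge v_c$.

In particular $c>0$ when $v<v_c$. When $v\ge v_c$ we take instead the free sea as our candidate $s$; it also satisfies $\cD=Es$ and $\cR\le E$, with $E=E_v$. Translating the inequality $\cR\le E$, we obtain in both regimes
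\begin{equation}\label{hardy}
\frac12\int\frac{|f(x)|^2}{|x-x'|}\,dx\le\langle f,Ef\rangle\qquad\text{for all }f\in\mathfrak H,\ x'\in\mathbb R^2 .
\end{equation}

\paragraph{Minimality}
Let $S$ be a periodic state and $X=S-s$. Because of the cut-off, the kernel of $X$ is continuous and the columns of $X(\cdot,x')$ belong to $\mathfrak H$. Expanding the exchange term in \eqref{Eper}, we find
\[
\cE(S)-\cE(s)=-\tfrac12\uTr\cD X-\tfrac18\uEx(X)+\tfrac12\underline D(\rho,\rho).
\]
Since $E$ commutes with $s$ and $s^2=1$, the cyclicity of $\uTr$ gives
\[
-\uTr\cD X=\uTr E(1-sS)=\tfrac12\uTr XEX+\tfrac12\uTr E(1-S^2).
\]
Therefore
\begin{equation}\label{id}
\cE(S)-\cE(s)=\tfrac14\Big(\uTr XEX-\tfrac12\uEx(X)\Big)+\tfrac14\uTr E(1-S^2)+\tfrac12\underline D(\rho,\rho).
\end{equation}
The bracket is non-negative: apply \eqref{hardy} to $X(\cdot,x')$ and average over $x'\in\Omega$. The other two terms are non-negative as well. So $s$ is a minimizer, and so is the state obtained by changing $c$ into $-c$.

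\paragraph{Uniqueness}
Assume that \eqref{id} vanishes and that $X\ne0$. By Lemma \ref{scalar},
\[
X(x,x')=\check\varphi(x-x')\,G(x'),
\]
where $\varphi>0$ spans $\ker(E-\cR)$ and $G$ is matrix-valued. The function $\check\varphi$ is real, even and positive near $0$. Since $X$ is self-adjoint, $G(x')=G(x)^*$ whenever $x$ is close to $x'$. So $G$ is a constant Hermitian matrix, and $S$ is the multiplier $s(p)+\varphi(p)G$.

The second term of \eqref{id} now gives $S^2=1$, that is,
\[
s(p)G+Gs(p)+\varphi(p)G^2=0 .
\]
Compare this equation at $p$ and $-p$. As $y>0$, the matrix $G$ anticommutes with $\sigma_1$ and $\sigma_2$. So $G=\beta\sigma_3$ with $\beta\ne0$, and the equation becomes $\beta\varphi=-2c$. This is impossible if $c=0$. If $c>0$, it gives the second minimizer. Parts 1 and 2 are proved.

\paragraph{Stability}
Let $Q^{\pm\pm}=P_\pm QP_\pm$. The constraint on $Q$ is equivalent to $Q^2\le Q^{++}-Q^{--}$. Hence, by \eqref{hardy},
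\begin{equation}\label{kin}
\Tr\cD Q=\Tr E(Q^{++}-Q^{--})\ge\Tr QEQ\ge\frac12\iint\frac{|Q(x,x')|^2}{|x-x'|}\,dx\,dx' .
\end{equation}
This proves part 3.\hfill$\Box$

\subsection{Proof of Theorem \ref{charge}}

Here $E=E_v$, and $K$ denotes constants that depend only on $v$ and $\nu$. Kato's inequality in the plane gives $\cR\le K_0|p|$ for some $K_0$. Choose $\eta\in(0,1)$ with $\eta K_0\le(1-\eta)(v-v_c)$. Then
\[
\cR\le(1-\eta)E_{v_c}+\eta K_0|p|\le(1-\eta)E .
\]
Let $\mathcal K:=\Tr\cD Q$ and $V_\ell:=\nu_\ell*|\cdot|^{-1}$. Using this improved bound in \eqref{kin}, we get
\begin{equation}\label{coerc}
\cE^{\nu_\ell}_{\rm BDF}(Q)\ge\eta\,\mathcal K-|\Tr V_\ell Q|+\tfrac12D(\rho_Q,\rho_Q).
\end{equation}
By \eqref{Ev} we have $E(p)\ge\frac14|p|\log(e/|p|)$.

\paragraph{Diagonal blocks}
We have $|V_\ell(x)|\le K/(\ell+|x|)$. Split $f\in\mathfrak H$ into $f_1+f_2$, according to $|p|\le\ell^{-1/2}$ or $|p|>\ell^{-1/2}$. Using Kato's inequality for $f_1$,
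\[
\langle f,|V_\ell|f\rangle\le K\langle f_1,|p|f_1\rangle+\frac K\ell\|f_2\|^2\le\frac K{\log\ell}\langle f,Ef\rangle .
\]
Hence $|\Tr V_\ell Q^{++}|+|\Tr V_\ell Q^{--}|\le K\mathcal K/\log\ell$.

\paragraph{Off-diagonal blocks}
Let $k=p-q$ and $r=\max(|p|,|q|)\ge|k|/2$. Since $\|P_-(p)P_+(q)\|\le|k|/r$, the Fourier kernel of $P_-V_\ell P_+$ is bounded by $K|\widehat\nu(\ell k)|/r$. Integrating first in $q$ at fixed $k$, we find
\[
\iint_{\mathfrak B^2}\frac{|\widehat\nu(\ell k)|^2}{r^2\big(E(p)+E(q)\big)}\,dp\,dq\le K\int_{|k|\le2}\frac{|\widehat\nu(\ell k)|^2}{|k|\log(2e/|k|)}\,dk\le\frac K{\ell\log\ell}.
\]
On the other hand, with $Q^{+-}=P_+QP_-$,
\[
\mathcal K\ge\Tr QEQ\ge\iint\big(E(p)+E(q)\big)\,|\widehat{Q^{+-}}(p,q)|^2\,dp\,dq .
\]
By the Cauchy-Schwarz inequality, $|\Tr V_\ell Q^{+-}|\le K\big(\mathcal K/(\ell\log\ell)\big)^{1/2}$. The same bound holds for the adjoint block.

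For large $\ell$, these estimates give $|\Tr V_\ell Q|\le\eta\,\mathcal K+K/(\ell\log\ell)$. We insert this in \eqref{coerc}.\hfill$\Box$

\appendix

\section{Estimates on the critical velocity}\label{app}

Let $b_n=16^{-n}\binom{2n}n^2$. This sequence is decreasing, with $b_0=1$, $b_1=\frac14$ and $b_2=\frac9{64}$. Let $\theta$ be the angle between $p$ and $q$, and let $r=\min(|p|,|q|)/\max(|p|,|q|)$. Expanding $(1-re^{i\theta})^{-1/2}(1-re^{-i\theta})^{-1/2}$ gives, for $j=0,1$,
\begin{equation}\label{angular}
\frac1{4\pi}\int_0^{2\pi}\frac{\cos(j\theta)}{|p-q|}\,d\theta=\frac{k_j(r)}{2\max(|p|,|q|)},
\end{equation}
where
\[
k_0(r)=\sum_{n\ge0}b_nr^{2n},\qquad k_1(r)=\sum_{n\ge0}b_n\frac{2n+1}{2n+2}\,r^{2n+1}.
\]
In particular $k_1(r)\ge r/2$. Separating $|q|<|p|$ from $|q|>|p|$, we obtain $\cR\omega=g(|p|)\,p$, with
\begin{equation}\label{g}
g(x)=\frac12\int_0^1k_1(r)\,r\,dr+\frac12\int_x^1\frac{k_1(r)}{r^2}\,dr\ge\frac14\log\frac1x .
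\end{equation}
In the same way, for $a<2$,
\begin{equation}\label{power}
\cR\big(|\cdot|^{-a}\big)(p)=\frac{|p|^{1-a}}2\left(\int_0^1k_0(r)\,r^{1-a}dr+\int_{|p|}^1k_0(r)\,r^{a-2}dr\right).
\end{equation}

\paragraph{Lower bound}
Assume that $\cR\le E_v$. We test this inequality with $\min(|p|^{-1},n)$ and let $n\to\infty$. For $u=|p|^{-1}$, the formulas above give
\[
\langle u,\cR u\rangle=2\pi\sum_n\frac{b_n}{2n+1},\qquad
\langle u,E_vu\rangle=2\pi\Big(v+\int_0^1g\Big)=2\pi\Big(v+\sum_n\frac{b_n}{2n+3}\Big).
\]
Therefore
\[
v_c\ge\sum_{n\ge0}\frac{2b_n}{(2n+1)(2n+3)}>\frac23+\frac1{30}=0.7 .
\]

\paragraph{Upper bound}
We apply Lemma \ref{scalar} with $u=|p|^{-5/4}$. By \eqref{g} and \eqref{power}, we have $\cR u\le E_vu$ as soon as $v\ge\frac12\sum_nb_nI_n$, where
\[
I_n=\frac1{2n+3/4}-\frac{2n+1}{(2n+2)(2n+3)}+\sup_{0<x\le1}\int_x^1r^{2n-1}\Big(r^{1/4}-\frac{2n+1}{2n+2}\Big)dr .
\]
For $n=0$ the supremum is attained at $x=1/16$, and
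\[
I_0=\tfrac43-\tfrac16+2-2\log2<1.781 .
\]
For $n\ge1$ we use $r^{1/4}\le1$, so the supremum is at most $1/(4n(n+1))$. This gives
\[
I_1\le\tfrac4{11}-\tfrac3{20}+\tfrac18<0.339,\qquad
\sum_{n\ge2}I_n\le\sum_{n\ge2}\Big(\frac1{2n}-\frac1{2n+6}+\frac1{4n(n+1)}\Big)=\frac23 .
\]
All $I_n$ are positive, and $b_n\le\frac9{64}$ for $n\ge2$. Hence
\[
v_c\le\frac{1.781}2+\frac{0.339}8+\frac3{64}<0.98 .
\]

\end{document}
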